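\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\up}{\upharpoonright}
\newcommand{\ms}{\mathscr}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Normed spaces without uncountable biorthogonal or Auerbach systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give ZFC examples of a nonseparable inner product space with no uncountable biorthogonal system and no infinite-dimensional separable quotient, and of an equivalent norm on $c_0(\omega_1)$ with no uncountable Auerbach system. This removes the Continuum Hypothesis from results in \cite{hr} and \cite{hkr}.
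\end{abstract}

\section{Introduction}

A basic problem about nonseparable normed spaces is whether they must contain uncountable coordinate systems. For Banach spaces the answer depends on the axioms. Kunen constructed under CH a nonseparable Banach space with no uncountable biorthogonal system (see \cite{neg}). Todorcevic proved in \cite{st06} that there is no such space under Martin's Maximum.

One may ask how much of Todorcevic's theorem is due to completeness. H\'ajek and Russo \cite{hr} showed under CH that every weakly Lindel\"of determined (WLD) Banach space of density $\aleph_1$, for example $\ell_2(\omega_1)$, has a dense subspace with no uncountable biorthogonal system. Their theorem leaves the following question.

\begin{question}\label{q1}
Is it consistent that every nonseparable normed space contains an uncountable biorthogonal system?
\end{question}

There is a parallel problem in the isometric theory. H\'ajek, Kania and Russo \cite{hkr} proved that every WLD space of density greater than $\aleph_1$ contains an uncountable Auerbach system. They also showed that, under CH, some renorming of $c_0(\omega_1)$ does not. Koszmider \cite{k24} later found in ZFC a nonseparable Banach space with no uncountable Auerbach system, but his space is not WLD.

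\begin{question}\label{q2}
Is there in ZFC a nonseparable WLD Banach space with no uncountable Auerbach system? Can it be a renorming of $c_0(\omega_1)$?
\end{question}

As far as we know, both questions have remained open. We answer Question \ref{q1} negatively and Question \ref{q2} positively. All results below are theorems of ZFC, and all vector spaces are real.

\begin{thm}\label{thm1}
Every WLD Banach space of density $\aleph_1$ has a dense subspace $Y$ such that every closed subspace of $Y$ has either countable dimension or finite codimension. In particular, $Y$ has no uncountable biorthogonal system and no infinite-dimensional separable quotient.
\end{thm}

Here \emph{dimension} means Hamel dimension. Starting from $\ell_2(\omega_1)$, we get an inner product space of dimension $\aleph_1$ for which the separable quotient problem has a negative answer. Barrelled locally convex counterexamples to that problem are given in \cite{kst}, and a Banach counterexample was recently presented by OpenAI (see \cite{arg}). A Banach counterexample cannot be reflexive, and by \cite{ssr} it cannot have density $\aleph_1$ when $\mathfrak b>\aleph_1$.

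\begin{thm}\label{thm2}
For every $\epsilon>0$, there is a $C^\infty$-smooth norm on $c_0(\omega_1)$ that is $(1+\epsilon)$-equivalent to the supremum norm and admits no uncountable Auerbach system. Moreover, every set of mutually Birkhoff--James orthogonal vectors in this norm is countable.
\end{thm}

The method resembles Peng and Wu's construction of L vector spaces and L fields \cite{pw}. They attach a real parameter $\theta_\beta$ to each generator of a matrix defined from minimal walks. To control a finite combination of generators, they let one generator move while the others stay almost still. The problem is then reduced to the nondegeneracy of a function of one variable. Our argument makes a similar reduction. In \cite{pw} the motion comes from Moore's oscillation map and Kronecker's Theorem, which give approximate values. Biorthogonality is an exact condition, so we need the other generators to stay still \emph{to infinite order}. We obtain this from the geometry of the set of parameters (Lemma \ref{freeze}), and the oscillation map itself is not used.

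The ingredients of our proof have the following origins. Our generators are power series in $\theta_\beta$, an idea going back to Klee \cite{klee}. Generators of this form, the determinants associated with them, and their use in renorming $c_0(\omega_1)$ come from \cite{hkr} and \cite{hr}, where CH serves to choose the parameters. Koszmider \cite{k21} saw that a coherent sequence of injections can replace CH when the generators are considered one at a time, and so obtained overcomplete sets in ZFC. The new step is the treatment of linear combinations (Proposition \ref{indep}). Cantor sets with widely separated scales go back to von Neumann \cite{vn}, and Kunen \cite{kunen} used such sets as obstructions to smooth maps.

Section 2 collects the definitions. Theorem \ref{thm1} is proved in Section 3. Theorem \ref{thm2} is proved in Section 4, using only Proposition \ref{ann} from the preceding section. Section 5 discusses how far the hypotheses can be relaxed.

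\section{Preliminary}

We write $[\omega_1]^l$ for the family of $l$-element subsets of $\omega_1$, and $b(0)<\dots<b(l-1)$ for the elements of $b\in[\omega_1]^l$. The following notions are standard; see \cite{hmvz}.

\begin{defn}
Let $X$ be a normed space.
\begin{enumerate}
\item A \emph{biorthogonal system} is a family of pairs $(x_\xi,f_\xi)\in X\times X^*$ such that $f_\xi(x_\xi)=1$ and $f_\xi(x_\eta)=0$ for $\xi\neq\eta$. It is an \emph{Auerbach system} if also $\|x_\xi\|=\|f_\xi\|=1$ for all $\xi$.
\item A vector $x$ is \emph{Birkhoff--James orthogonal} to $y$ if $\|x+ty\|\geq\|x\|$ for all $t\in\R$. Two vectors are \emph{mutually} orthogonal if each is orthogonal to the other.
\item A Banach space $X$ is \emph{WLD} if it has a linearly dense subset $D$ such that $\{u\in D: f(u)\neq0\}$ is countable for every $f\in X^*$.
\end{enumerate}
\end{defn}

Item (3) is one of the usual equivalent definitions. Reflexive spaces, and more generally weakly compactly generated spaces such as $c_0(\omega_1)$, are WLD.

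Let $\ell_\infty^c(\omega_1)$ be the space of bounded functions $g:\omega_1\to\R$ with countable support. For $z\in\ell_1(\omega_1)$ and such $g$, put $\langle z,g\rangle=\sum_\alpha z(\alpha)g(\alpha)$.

From the theory of minimal walks we need one function. Let $C_{\alpha+1}=\{\alpha\}$, and for limit $\alpha<\omega_1$ fix a cofinal set $C_\alpha\subset\alpha$ of order type $\omega$.

\begin{defn}[\cite{st87}]
Put $\varrho_1(\alpha,\alpha)=0$ and, for $\alpha<\beta<\omega_1$,
\[
\varrho_1(\alpha,\beta)=\max\{|C_\beta\cap\alpha|,\ \varrho_1(\alpha,\min(C_\beta\setminus\alpha))\}.
\]
Let $\varrho_{1\beta}:\beta\to\omega$ be the function $\alpha\mapsto\varrho_1(\alpha,\beta)$.
\end{defn}

\begin{fact}[\cite{st87}]\label{f1}
Each $\varrho_{1\beta}$ is finite-to-one. If $\delta<\beta$, then $\varrho_{1\beta}\up\delta$ differs from $\varrho_{1\delta}$ at only finitely many points.
\end{fact}

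We pass to an injective version in the usual way (see \cite{st07}). For $\alpha<\beta<\omega_1$, let
\[
e_\beta(\alpha)=2^{\varrho_1(\alpha,\beta)}\bigl(2\,|\{\xi<\alpha:\varrho_1(\xi,\beta)=\varrho_1(\alpha,\beta)\}|+1\bigr).
\]

\begin{lem}\label{e}
Each $e_\beta$ is an injection of $\beta$ into $\omega\setminus\{0\}$. For each $\delta<\omega_1$, the set $\{e_\beta\up\delta:\delta\leq\beta<\omega_1\}$ is countable.
\end{lem}
\begin{proof}
The number $e_\beta(\alpha)$ determines both $\varrho_{1\beta}(\alpha)$ and the position of $\alpha$ in the corresponding finite fibre of $\varrho_{1\beta}$. So it determines $\alpha$. The function $e_\beta\up\delta$ is determined by $\varrho_{1\beta}\up\delta$, for which Fact \ref{f1} leaves only countably many possibilities.
\end{proof}

\section{Normed space}

The goal of this section is the space $Y$ of Theorem \ref{thm1}. We begin by choosing the parameters.

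\begin{defn}
For $k\geq2$, let $\epsilon_k=2^{-k!}$. Fix an injection $\nu:2^{<\omega}\to\{2,3,\dots\}$ such that $\nu(s)<\nu(s')$ whenever $s$ is a proper initial segment of $s'$. For $x\in2^\omega$, put
\[
\theta(x)=\sum_{n<\omega}x(n)\,\epsilon_{\nu(x\up n)},
\]
and let $K=\{\theta(x):x\in2^\omega\}$.
\end{defn}

We have $\epsilon_{k+1}=\epsilon_k^{k+1}$ and $\sum_{m>k}\epsilon_m\leq2\epsilon_{k+1}\leq\epsilon_k/2$. In particular, $K\subset[0,\frac12)$. Suppose that $x\neq y$ and that $s$ is their longest common initial segment. The terms of $\theta(x)$ and $\theta(y)$ agree for $n<|s|$ and differ by $\epsilon_{\nu(s)}$ for $n=|s|$. The remaining terms of each series sum to a number in $[0,\epsilon_{\nu(s)}/2]$. Hence
\begin{equation}\label{dist}
\tfrac12\,\epsilon_{\nu(s)}\leq|\theta(x)-\theta(y)|\leq2\,\epsilon_{\nu(s)}.
\end{equation}
So $\theta$ is injective. For the rest of the paper, fix pairwise distinct points $\theta_\beta\in K$ for $\beta<\omega_1$.

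Every node of $2^{<\omega}$ has a scale of its own. The next lemma draws the consequence: along a convergent sequence of tuples from $K$, one coordinate moves and the others are negligible.

\begin{lem}\label{freeze}
Let $l\geq1$, and let $p\in K^l$ have pairwise distinct coordinates. Suppose that the points $q_n\in K^l\setminus\{p\}$ converge to $p$. Then there is $j<l$ such that every real analytic $F:(-1,1)^l\to\R$ vanishing at all $q_n$ satisfies
\[
F(p(0),\dots,p(j-1),t,p(j+1),\dots,p(l-1))=0\quad\text{for all }t\in(-1,1).
\]
\end{lem}
\begin{proof}
Write $p(i)=\theta(x_i)$ and $q_n(i)=\theta(x_{n,i})$. Choose $m$ such that the sequences $x_i\up m$, $i<l$, are pairwise distinct. By \eqref{dist}, after dropping finitely many $n$ we have $x_{n,i}\up m=x_i\up m$ for all $n$ and $i$.

For each $n$, the set $D_n=\{i<l:x_{n,i}\neq x_i\}$ is nonempty. For $i\in D_n$, let $s_{n,i}$ be the longest common initial segment of $x_{n,i}$ and $x_i$. It extends $x_i\up m$, so the numbers $\nu(s_{n,i})$, $i\in D_n$, are pairwise distinct. Let $k_n$ be the least of them. Passing to a subsequence, we may assume that this minimum is attained at the same index $j$ for all $n$.

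Put $t_n=q_n(j)-p(j)$. By \eqref{dist},
\[
|t_n|\geq\tfrac12\epsilon_{k_n}\quad\text{and}\quad|q_n(i)-p(i)|\leq2\epsilon_{k_n+1}=2\epsilon_{k_n}^{k_n+1}\ \text{ for }i\neq j.
\]
Since $t_n\to0$, we have $k_n\to\infty$. Therefore, for every $d<\omega$ and $i\neq j$,
\begin{equation}\label{flat}
\frac{|q_n(i)-p(i)|}{|t_n|^d}\leq2^{d+1}\epsilon_{k_n}^{k_n+1-d}\longrightarrow0.
\end{equation}

Now let $F$ be analytic and vanish at all $q_n$. Let $h(t)$ be the value of $F$ at the point obtained from $p$ by adding $t$ to its $j$th coordinate. As $F$ is Lipschitz near $p$, there is a constant $L$ such that, for large $n$,
\[
|h(t_n)|=|h(t_n)-F(q_n)|\leq L\sum_{i\neq j}|q_n(i)-p(i)|.
\]
By \eqref{flat}, $h(t_n)/t_n^d\to0$ for every $d$. So $h$ has no first nonzero Taylor coefficient at $0$. Being analytic, it vanishes on its whole interval of definition.
\end{proof}

Call $G:(-1,1)\to\R^N$ a \emph{full curve} if $G(t)=\sum_{n<\omega}t^nv_n$ for a bounded sequence of vectors $v_n$ that spans $\R^N$. The range of a full curve lies in no proper linear subspace, since a linear functional vanishing on the range vanishes on every $v_n$.

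\begin{prop}\label{indep}
Let $l\leq N$, and let $G_0,\dots,G_{l-1}$ be full curves in $\R^N$. Let $\ms A\subset[\omega_1]^l$ be a family of pairwise disjoint sets. Then for all but countably many $b\in\ms A$, the vectors
\[
G_0(\theta_{b(0)}),\dots,G_{l-1}(\theta_{b(l-1)})
\]
are linearly independent.
\end{prop}
\begin{proof}
We argue by induction on $l$, the case $l=0$ being trivial. Let $l\geq1$, and suppose that the set $\ms B$ of those $b\in\ms A$ for which the vectors are dependent is uncountable. For each $j<l$, apply the induction hypothesis to the curves $G_i$, $i\neq j$, and the family $\{b\setminus\{b(j)\}:b\in\ms B\}$. After removing countably many members of $\ms B$, we have the following for every $b\in\ms B$:
\begin{enumerate}[(i)]
\item the $l$ vectors $G_i(\theta_{b(i)})$ are linearly dependent;
\item any $l-1$ of them are linearly independent.
\end{enumerate}

The set $P=\{(\theta_{b(0)},\dots,\theta_{b(l-1)}):b\in\ms B\}$ is an uncountable subset of $\R^l$. So some $p\in P$ is the limit of points $q_n\in P\setminus\{p\}$. The coordinates of $p$ are pairwise distinct. Let $j$ be given by Lemma \ref{freeze}.

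Consider the $N\times l$ matrix with columns $G_0(t_0),\dots,G_{l-1}(t_{l-1})$. Each of its $l\times l$ minors is an analytic function on $(-1,1)^l$, and by (i) it vanishes at all $q_n$. By the choice of $j$, all these minors vanish whenever $t_i=p(i)$ for $i\neq j$, whatever the value of $t_j$. Together with (ii), this gives
\[
G_j(t)\in\operatorname{span}\{G_i(p(i)):i\neq j\}\quad\text{for all }t\in(-1,1).
\]
The span has dimension $l-1<N$. This is impossible, because $G_j$ is a full curve.
\end{proof}

We can now define the generators. Fix a real number $\kappa$ with $0<\kappa\leq\frac18$. Its value matters only in Section 4.

\begin{defn}
For $\beta<\omega_1$, define $y_\beta\in\ell_1(\omega_1)$ by
\[
y_\beta(\alpha)=\begin{cases}
\kappa\,\theta_\beta^{\,e_\beta(\alpha)}&:\ \alpha<\beta\\
1&:\ \alpha=\beta\\
0&:\ \alpha>\beta.
\end{cases}
\]
Let $\ms L$ be the linear span of $\{y_\beta:\beta<\omega_1\}$. No closure is taken.
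\end{defn}

The vectors $y_\beta$ are linearly independent, since $\beta$ is the largest point in the support of $y_\beta$. By Lemma \ref{e},
\begin{equation}\label{tail}
\sum_{\alpha<\beta}|y_\beta(\alpha)|\leq\kappa\sum_{n\geq1}2^{-n}=\kappa.
\end{equation}
Both of our theorems will follow from the next property of $\ms L$.

\begin{prop}\label{ann}
If $Z$ is a subspace of $\ms L$ of uncountable dimension, then
\[
Z^\perp=\{g\in\ell_\infty^c(\omega_1):\langle z,g\rangle=0\text{ for all }z\in Z\}
\]
is finite-dimensional.
\end{prop}
\begin{proof}
Choose linearly independent vectors $z_\xi\in Z$, $\xi<\omega_1$. Write
\[
z_\xi=\sum_{\beta\in a_\xi}r_\xi(\beta)y_\beta,
\]
where $a_\xi$ is finite and all $r_\xi(\beta)$ are nonzero. By the $\Delta$-system lemma, we may assume that the sets $a_\xi$ form a $\Delta$-system with root $R$, and that the sets $b_\xi=a_\xi\setminus R$ all have the same size $l$. We have $l\geq1$, since otherwise all $z_\xi$ would lie in a finite-dimensional space.

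Suppose that $Z^\perp$ is infinite-dimensional. Then it contains linearly independent $g_0,\dots,g_{l-1}$ such that $\langle y_\beta,g_m\rangle=0$ for all $\beta\in R$ and $m<l$. Fix $\delta<\omega_1$ such that the supports of all $g_m$ are contained in $\delta$, and put
\[
v_\alpha=(g_0(\alpha),\dots,g_{l-1}(\alpha))\in\R^l\quad\text{for }\alpha<\delta.
\]
These vectors are bounded. They span $\R^l$, because the $g_m$ are linearly independent.

The sets $b_\xi$ are pairwise disjoint, so only countably many of them meet $\delta$. By Lemma \ref{e}, there are an uncountable $\Gamma\subset\omega_1$ and injections $\sigma_j:\delta\to\omega$, $j<l$, such that
\[
b_\xi(j)\geq\delta\quad\text{and}\quad e_{b_\xi(j)}\up\delta=\sigma_j\qquad\text{for all }\xi\in\Gamma\text{ and }j<l.
\]
Define
\[
G_j(t)=\kappa\sum_{\alpha<\delta}t^{\sigma_j(\alpha)}v_\alpha.
\]
Since $\sigma_j$ is injective, each $\kappa v_\alpha$ is a coefficient of this power series, and the other coefficients are zero. So $G_j$ is a full curve in $\R^l$.

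For $\xi\in\Gamma$ and $\beta=b_\xi(j)$, the definition of $y_\beta$ gives $(\langle y_\beta,g_m\rangle)_{m<l}=G_j(\theta_\beta)$. The $g_m$ annihilate $z_\xi$ and all $y_\beta$ with $\beta\in R$. Hence
\[
\sum_{j<l}r_\xi(b_\xi(j))\,G_j(\theta_{b_\xi(j)})=0\quad\text{for every }\xi\in\Gamma.
\]
The coefficients are nonzero, which contradicts Proposition \ref{indep} with $N=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $X$ be WLD of density $\aleph_1$. Shrinking and normalizing the set $D$ in the definition, we obtain a linearly dense family of unit vectors $\{u_\alpha:\alpha<\omega_1\}$ such that each $f\in X^*$ vanishes on all but countably many $u_\alpha$. Define $T:\ell_1(\omega_1)\to X$ by $Tz=\sum_\alpha z(\alpha)u_\alpha$. Its adjoint, given by $(T^*f)(\alpha)=f(u_\alpha)$, maps $X^*$ injectively into $\ell_\infty^c(\omega_1)$. Let
\[
Y=T[\ms L].
\]

Since $u_\beta=Ty_\beta-\sum_{\alpha<\beta}y_\beta(\alpha)u_\alpha$, induction on $\beta$ shows that every $u_\beta$ is in the closure of $Y$. So $Y$ is dense in $X$. In particular, $Y$ is nonseparable and $Y^*=X^*$.

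Let $W$ be a closed subspace of $Y$ of uncountable dimension. The space $Z=\{z\in\ms L:Tz\in W\}$ is mapped onto $W$ by $T$, so it also has uncountable dimension. If $f\in X^*$ vanishes on $W$, then $T^*f\in Z^\perp$. By Proposition \ref{ann}, such functionals $f$ form a finite-dimensional space. This space is the dual of the normed space $Y/W$. Hence $W$ has finite codimension in $Y$.

Suppose that $(x_\xi,f_\xi)_{\xi<\omega_1}$ is a biorthogonal system in $Y$. Let $W$ be the closed span in $Y$ of $\{x_\xi:\xi\geq\omega\}$. It has uncountable dimension. It also has infinite codimension, because the linearly independent functionals $f_n$, $n<\omega$, vanish on it. This contradicts the previous paragraph.

Finally, let $W$ be a closed subspace of $Y$ such that $Y/W$ is infinite-dimensional. Then $W$ has countable dimension, so it is separable. As $Y$ is nonseparable, $Y/W$ is nonseparable.
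\end{proof}

\begin{cor}
There is a nonseparable inner product space of dimension $\aleph_1$ that has no uncountable biorthogonal system, has no infinite-dimensional separable quotient, and is not the direct sum of two infinite-dimensional closed subspaces.
\end{cor}
\begin{proof}
Take the space $Y$ constructed above for $X=\ell_2(\omega_1)$. In a decomposition of $Y$ into two closed subspaces, one summand has uncountable dimension and therefore finite codimension.
\end{proof}

\section{Banach space}

In this section the vectors $y_\beta$ act as functionals on $c_0(\omega_1)$. We use them to define a norm whose norm-attaining functionals all belong to $\ms L$. The smoothing is the classical one of Kuiper (see \cite{bf}).

Fix an even convex $C^\infty$ function $\psi:\R\to[0,\infty)$ such that $\psi(t)=0$ for $|t|\leq1-\kappa$ and $\psi(1)=1$. By convexity, $\psi(t)>1$ for $|t|>1$.

\begin{defn}
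For $x\in c_0(\omega_1)$, let
\[
\Phi(x)=\sum_{\beta<\omega_1}\psi(\langle y_\beta,x\rangle)\in[0,\infty].
\]
Let $B=\{x:\Phi(x)\leq1\}$, and let $\|\cdot\|$ be the Minkowski functional of $B$.
\end{defn}

\begin{lem}\label{norm}
The function $\|\cdot\|$ is a norm on $c_0(\omega_1)$ satisfying
\[
(1-\kappa)\|x\|_\infty\leq\|x\|\leq\frac{1+\kappa}{1-\kappa}\,\|x\|_\infty.
\]
It is $C^\infty$-smooth away from $0$, and every functional that attains its norm belongs to $\ms L$.
\end{lem}
\begin{proof}
The function $\Phi$ is even, convex and lower semicontinuous. So $B$ is symmetric, convex and closed. By \eqref{tail},
\begin{equation}\label{near}
|\langle y_\beta,x\rangle-x(\beta)|\leq\kappa\|x\|_\infty\quad\text{for all }\beta.
\end{equation}
If $\|x\|_\infty\leq\frac{1-\kappa}{1+\kappa}$, then \eqref{near} gives $\Phi(x)=0$. If $x\in B$, then $|\langle y_\beta,x\rangle|\leq1$ for all $\beta$. Taking $\beta$ with $|x(\beta)|=\|x\|_\infty$, we get $(1-\kappa)\|x\|_\infty\leq1$. This proves the two inequalities. It also shows that $B$ is contained in the open set $U=\{x:\|x\|_\infty<2\}$.

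Fix $x\in U$, and let $a$ be the finite set $\{\beta:|x(\beta)|\geq\frac14\}$. If $x'\in U$, $\|x'-x\|_\infty<\frac14$ and $\beta\notin a$, then \eqref{near} gives
\[
|\langle y_\beta,x'\rangle|\leq\tfrac12+2\kappa\leq\tfrac34<1-\kappa.
\]
So near $x$, only the terms with $\beta\in a$ contribute to $\Phi$. Hence $\Phi$ is finite and $C^\infty$ on $U$, and
\[
\Phi'(x)=\sum_{\beta\in a}\psi'(\langle y_\beta,x\rangle)\,y_\beta\in\ms L.
\]

Since $\Phi$ is convex, continuous on $U$ and zero at $0$, we have $\|x\|=1$ if and only if $\Phi(x)=1$. At such a point, convexity gives $\langle\Phi'(x),x\rangle\geq\Phi(x)-\Phi(0)=1$. Apply the implicit function theorem to the equation $\Phi(x/\lambda)=1$. It shows that $\|\cdot\|$ is $C^\infty$ away from $0$, and that its derivative at a unit vector $x$ is
\[
J(x)=\frac{\Phi'(x)}{\langle\Phi'(x),x\rangle}\in\ms L.
\]
By smoothness, $J(x)$ is the only functional of norm one that takes the value $1$ at $x$. So every norm-attaining functional is a scalar multiple of some $J(x)$.
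\end{proof}

The following property is stronger than the absence of uncountable Auerbach systems.

\begin{prop}\label{na}
Let $E$ be an infinite-dimensional subspace of $(c_0(\omega_1),\|\cdot\|)$. Then the norm-attaining functionals that vanish on $E$ span a space of countable dimension.
\end{prop}
\begin{proof}
Call this span $Z$. By Lemma \ref{norm}, $Z\subset\ms L$. Since $c_0(\omega_1)\subset\ell_\infty^c(\omega_1)$, we have $E\subset Z^\perp$. So $Z^\perp$ is infinite-dimensional, and Proposition \ref{ann} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\kappa$ so small that $(1+\kappa)/(1-\kappa)^2\leq1+\epsilon$. By Lemma \ref{norm}, the norm $\|\cdot\|$ is $C^\infty$-smooth and $(1+\epsilon)$-equivalent to $\|\cdot\|_\infty$.

Suppose that $(x_\xi,f_\xi)_{\xi<\omega_1}$ is an Auerbach system. The space $E=\operatorname{span}\{x_n:n<\omega\}$ is infinite-dimensional. The functionals $f_\xi$, $\xi\geq\omega$, are linearly independent, attain their norms and vanish on $E$. This contradicts Proposition \ref{na}.

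If a unit vector $x$ is Birkhoff--James orthogonal to $y$, then $t\mapsto\|x+ty\|$ has a minimum at $0$, and so $\langle J(x),y\rangle=0$. Thus every family of mutually orthogonal unit vectors $x_\xi$ gives an Auerbach system $(x_\xi,J(x_\xi))$. Orthogonality is preserved by rescaling, so the last assertion follows.
\end{proof}

Recall that a closed subspace $E$ is \emph{proximinal} if every vector has a nearest point in $E$.

\begin{cor}
If $E$ is an infinite-dimensional proximinal subspace of $(c_0(\omega_1),\|\cdot\|)$, then $c_0(\omega_1)/E$ is separable. In particular, no infinite-dimensional separable subspace is proximinal.
\end{cor}
\begin{proof}
By Proposition \ref{na}, the supports of all norm-attaining functionals vanishing on $E$ lie in one countable set $S$. Let $x\notin E$, and let $y$ be a nearest point to $x$ in $E$. By the Hahn--Banach theorem, some $f$ of norm one vanishes on $E$ and satisfies $f(x)=f(x-y)=\|x-y\|>0$. This $f$ attains its norm, so $x$ is nonzero somewhere on $S$. Thus $E$ contains every vector vanishing on $S$, and $c_0(\omega_1)/E$ is a quotient of $c_0(S)$.
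\end{proof}

\section{More on the hypotheses}

The density $\aleph_1$ cannot be increased in either theorem. In a normed space of larger density, the closed span of $\aleph_1$ linearly independent vectors has uncountable dimension and infinite codimension. For Theorem \ref{thm2}, the obstruction is the result of \cite{hkr} quoted in the introduction.

The assumption that $X$ is WLD can be weakened in Theorem \ref{thm1}, but it cannot be dropped.

\begin{prop}
Let $X$ be a Banach space of density $\aleph_1$.
\begin{enumerate}
\item Suppose that $\{u_\alpha:\alpha<\omega_1\}$ is a linearly dense family of unit vectors, and that the space $V$ of functionals vanishing on all but countably many $u_\alpha$ has finite codimension in $X^*$. Then the conclusion of Theorem \ref{thm1} holds for $X$. This applies to $X=C[0,\omega_1]$.
\item If $X$ contains an isomorphic copy of $\ell_1(\omega_1)$, then every dense subspace of $X$ has an uncountable biorthogonal system.
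\end{enumerate}
\end{prop}
\begin{proof}
(1) Define $T$ and $Y$ as before, and let $W\subset Y$ be closed and of uncountable dimension. Proposition \ref{ann} shows that the members of $V$ vanishing on $W$ form a finite-dimensional space. Since $V$ has finite codimension, so do all members of $X^*$ vanishing on $W$. The rest of the proof is unchanged.

In $C[0,\omega_1]$, take the constant function $1$ and the characteristic functions of the intervals $[0,\alpha]$, $\alpha<\omega_1$. They are linearly dense by the Stone--Weierstrass theorem. For a Radon measure $\mu$, the value $\mu([0,\alpha])$ is eventually equal to $\mu([0,\omega_1))$. So $V$ has codimension one.

(2) Choose vectors $x_\alpha$, $\alpha<\omega_1$, such that $\|\sum r_\alpha x_\alpha\|\geq\sum|r_\alpha|$ for all finite sums. Choose $z_\alpha$ in the dense subspace with $\|z_\alpha-x_\alpha\|<\frac12$. Then $\|\sum r_\alpha z_\alpha\|\geq\frac12\sum|r_\alpha|$. So the coordinate functionals of the $z_\alpha$ are bounded, and they extend by the Hahn--Banach theorem.
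\end{proof}

\textbf{Remark.} The parameters in \cite{pw} are taken rationally or algebraically independent. This would not be enough for Proposition \ref{indep}. Since the sine function is transcendental, one can recursively choose algebraically independent numbers $\theta_\beta\in(0,\frac12)$ with $\theta_{2\xi+1}=\sin\theta_{2\xi}$ for all $\xi<\omega_1$. The full curves $G_0(t)=(\sin t,\sin^2t)$ and $G_1(t)=(t,t^2)$ then satisfy $G_0(\theta_{2\xi})=G_1(\theta_{2\xi+1})$ for every $\xi$.

\medskip
The proof of Theorem \ref{thm2} depends on having few norm-attaining functionals. On a reflexive space every functional attains its norm, so the argument does not reach the following case.

\begin{question}
Does every nonseparable reflexive Banach space contain an uncountable Auerbach system?
\end{question}

\end{document}
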